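\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3.1cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemme}[thm]{Lemma}
\newcommand{\op}{\operatorname}
\newcommand{\ed}{\op{ed}}
\newcommand{\ord}{\op{ord}}
\newcommand{\PGL}{\op{PGL}}
\newcommand{\SO}{\op{SO}}
\newcommand{\Spin}{\op{Spin}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\si}{\sigma}

\begin{document}

\title{The essential dimension of a torsor over a regular local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algebraic group is special when its torsors over fields have essential dimension zero, and its torsors over local rings are then trivial too. Reichstein and Tossici conjectured that, more generally, a torsor under a connected reductive group over a regular local ring can be defined with as few parameters as its generic fibre. In essential dimension zero this is the Grothendieck--Serre conjecture for constant groups. We disprove their conjecture in every essential dimension $d\geqslant 2$, already over discrete valuation rings. Over the complex numbers it fails for $(\PGL_2)^5$, and for the simple groups $\SO_n$ and $\Spin_n$ whenever $n\geqslant 258$. Over a base field which is not algebraically closed, it fails for tori in essential dimension one.
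\end{abstract}

\section{Introduction}

Let $G$ be a linear algebraic group over a field $k$. One says that $G$ is \textbf{special} when $H^1(K,G)$ is trivial for all fields $K$ containing $k$. The special reductive groups were determined by Grothendieck \cite{Gr} for $k$ algebraically closed. Over a general field they were described by Huruguen \cite{Hu}, whose criterion was made explicit by Merkurjev \cite{Me}. The original definition of Serre \cite{Se} asks for the triviality of torsors over local rings, and the comparison between a local ring and its field of fractions is the subject of the Grothendieck--Serre conjecture. Reichstein and Tossici \cite{RT} proved that the two definitions agree, using Huruguen's results when $k$ is finite.

\medskip

Essential dimension turns this comparison into a quantitative one. Let $R$ be a local domain containing $k$ and $\tau$ a $G$-torsor over $R$. The \textbf{essential dimension} $\ed_k(\tau)$, or $\ed(\tau)$, is the least dimension of an integral $k$-scheme of finite type from which $\tau$ is pulled back. Its maximum over all torsors over fields is $\ed(G)$, and this number vanishes exactly when $G$ is special. If $K$ is the field of fractions of $R$, then $\ed(\tau_K)\leqslant\ed(\tau)$. Equality is known at both ends of the scale, by \cite{CTO92} and \cite[Corollary 1.5]{RT} respectively.

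\begin{thm}[Colliot-Th\'el\`ene--Ojanguren, Reichstein--Tossici]
Suppose that $k$ is algebraically closed, $G$ is connected and reductive, and $R$ is regular. If $\ed(\tau_K)$ is equal to $0$ or to $\ed(G)$, then $\ed(\tau)=\ed(\tau_K)$.
\end{thm}

This led to the following strengthening of the Grothendieck--Serre conjecture \cite[Conjecture 1.6]{RT}.

\begin{conj}[Reichstein--Tossici]\label{conj}
Suppose that $k$ is algebraically closed, $G$ is connected and reductive, and $R$ is regular. Then $\ed(\tau)=\ed(\tau_K)$ for every $G$-torsor $\tau$ over $R$.
\end{conj}

Our main result is that this conjecture is false.

\begin{thm}\label{main}
Let $k$ be algebraically closed, and suppose that the integer $d$ and the group $G$ are as in one of the following cases:
\begin{enumerate}[(1)]
\item $d\geqslant2$ and $G=(\PGL_p)^{4d-3}$, where $p$ is a prime different from the characteristic of $k$.
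\item $d\geqslant8$, the characteristic of $k$ is not $2$, and $G=\SO_n$ with $n\geqslant 2^d+2$.
\item $d\geqslant8$, the characteristic of $k$ is not $2$, the field $k$ is not algebraic over a finite field, and $G=\Spin_n$ with $n\geqslant 2^d+2$.
\end{enumerate}
Then there exist a discrete valuation ring $R$, essentially of finite type over $k$, with field of fractions $K$, and a $G$-torsor $\tau$ over $R$, such that
$$\ed(\tau_K)=d\quad\text{and}\quad\ed(\tau)=d+1.$$
\end{thm}

Under the hypotheses of the conjecture, $\ed(\tau_K)$ is never $1$, because $G$-torsors over function fields of curves are trivial \cite[III, 2.3]{Coho}. Case {\it(1)} therefore covers every value of $d$ left open by the Grothendieck--Serre theorem, and cases {\it(2)} and {\it(3)} show that it does not help to assume $G$ simple or simply connected. Reichstein and Tossici also ask about other base fields. There the value $1$ does occur, and the equality fails even for groups which become special over the algebraic closure.

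\begin{thm}\label{torus}
Let $k'$ be the function field of an elliptic curve over an algebraically closed field. There exist a torus $T$ over $k'$, a discrete valuation ring $R$ containing $k'$, with field of fractions $K$, and a $T$-torsor $\rho$ over $R$, such that $\ed_{k'}(\rho_K)=1$ and $\ed_{k'}(\rho)=2$.
\end{thm}

The closest earlier work on this comparison is that of Reichstein and Scavia \cite{RS}, who bound the essential dimension of the special fibre by that of the generic fibre. In Theorem \ref{main} both fibres have essential dimension $d$, and so does the torsor over the completion of $R$. The obstruction is instead that the two fibres cannot be defined on the same $d$-dimensional variety. The special fibre forces such a variety to be dominated by a ruled variety with no unramified cohomology in degree $2$ or more. The generic fibre forces it to carry a divisible unramified class. The heart of the proof is Proposition \ref{index}, which produces torsors over a field $L$ whose fields of definition all have index prime to $p$ in $L$.

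\medskip

Several ingredients are borrowed. Testing torsors over iterated Laurent series fields is a standard source of lower bounds on essential dimension \cite{RY,CS}. Torsors with very few fields of definition were constructed by Reichstein \cite{Re}, for finite groups and over curves. Unramified cohomology is used as in \cite{CTO89}, and the class of degree $3$ needed for the spinor groups comes from a degeneration argument of Gabber \cite{Ga}.

\medskip

Section \ref{preliminary} attaches combinatorial invariants to a torsor and a valuation of maximal rank. Section \ref{fields} uses them to control the fields of definition of certain torsors over a product of elliptic curves. Theorems \ref{main} and \ref{torus} are proved in Section \ref{counter}. In Section \ref{upper} we show that, for the groups of case {\it(1)} and discrete valuation rings, one additional parameter always suffices.

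\medskip

We close with two questions which our method does not settle. We do not know whether $\ed(\tau)-\ed(\tau_K)$ can exceed $1$ for a connected group, and we do not know whether Conjecture \ref{conj} holds for a single group $\PGL_n$.

\section{Preliminary results}\label{preliminary}

From now on $k$ is algebraically closed and $p$ is a prime different from its characteristic. Fields contain $k$, and valuations are trivial on $k$, except in the proof of Lemma \ref{nonzero}. The value group and the residue field of a valuation $v$ are written $\Gamma_v$ and $\kappa(v)$. We fix a compatible system of primitive $p^m$-th roots of unity, so that an element $a$ of $F^*$ has a class $(a)$ in $H^1(F,\Z/p^m)$.

\medskip

Suppose that a torsor $\tau$ over a local domain $R$ is pulled back from a variety. We may replace this variety by an affine neighbourhood of the image of the closed point, and then by the closure of the image of $\op{Spec}R$. Hence $\ed(\tau)$ is the least dimension of a finitely generated subalgebra of $R$ to which $\tau$ descends. A subfield to which a torsor over a field descends is called a \textbf{field of definition}.

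\subsection{Flags}

Let $F$ be a finitely generated field of transcendence degree $d$ over $k$. A valuation of $F$ is \textbf{divisorial} if it is the order of vanishing along a prime divisor of a normal model of $F$.

\begin{defi}
A \textbf{$j$-flag} of $F$ is a valuation composed of $j$ successive divisorial valuations, each defined on the residue field of the previous one. A \textbf{flag} is a $d$-flag.
\end{defi}

The $0$-flag is the trivial valuation. A flag has residue field $k$, and its value group is free of rank $d$. We say that $v'$ \textbf{refines} $v$ if it is composed of $v$ and a valuation of $\kappa(v)$. Let $F_1$ be a subfield of finite index in $F$. A $j$-flag $v$ of $F$ restricts to a $j$-flag $v|F_1$, and we put
$$n(v)=[\Gamma_v:\Gamma_{v|F_1}]\cdot[\kappa(v):\kappa(v|F_1)].$$

\begin{prop}\label{sheets}
Let $v$ be a $j$-flag of $F$ and $w$ an $l$-flag of $F_1$ refining $v|F_1$. Then
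$$n(v)=\sum n(v'),$$
where $v'$ runs over the $l$-flags of $F$ which refine $v$ and restrict to $w$.
\end{prop}
\begin{proof}
For $l=j+1$, apply the formula $\sum e_if_i=n$ to the extension $\kappa(v)$ of $\kappa(v|F_1)$ and multiply by $[\Gamma_v:\Gamma_{v|F_1}]$. This formula holds for divisorial valuations because the normalization of a variety in a finite extension is finite. The general case follows by induction on $l$.
\end{proof}

\subsection{The type of a torsor at a valuation}

We treat two situations in parallel. In each of them we define a functor $\Phi$ on finite-dimensional $\F_p$-vector spaces.

\medskip

\textbf{Case A.} The group is $G=(\PGL_p)^N$. A $G$-torsor over a field $F$ has $N$ Brauer classes in $H^2(F,\Z/p)$. We put $\Phi(V)=(\Lambda^2V)^N$.

\medskip

\textbf{Case B.} The prime is $p=2$ and $G$ is $\SO_n$ or $\Spin_n$. A $G$-torsor $\si$ over $F$ gives a quadratic form $q$ of dimension $n$ and determinant $1$, and we put
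$$w(\si)=[q]+n\langle1\rangle\in W(F).$$
Since $-1$ is a square, we have $2=0$ in $W(F)$. The class $w(\si)$ lies in $I^2(F)$, and, by Merkurjev's theorem, in $I^3(F)$ if $G=\Spin_n$. For $r=2,3$ we denote by $e_r:I^r(F)\to H^r(F,\Z/2)$ the Clifford and Arason invariants. They vanish on $I^{r+1}(F)$ and send Pfister forms to symbols. We let $\Phi(V)$ be the group algebra $\F_2[V]$.

\medskip

Let $u$ be a valuation of $F$ with residue field $k$ and finitely generated value group, and let $F_u$ be the henselization. There are canonical isomorphisms
$$H^*(F_u,\Z/p)\simeq\Lambda^*(\Gamma_u/p\Gamma_u)\quad\text{and, if $p=2$,}\quad W(F_u)\simeq\F_2[\Gamma_u/2\Gamma_u],$$
sending $(a)$ to $u(a)$ and $\langle a\rangle$ to $[u(a)]$, see \cite{Wa}. The Brauer classes of a $G$-torsor $\si$ in Case A, and the class $w(\si)$ in Case B, therefore define an element
$$s_u(\si)\in\Phi(\Gamma_u/p\Gamma_u),$$
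which we call the \textbf{type} of $\si$ at $u$.

\begin{defi}
An element of $\Phi(V)$ is \textbf{full} if it lies in $\Phi(V')$ for no proper subspace $V'$ of $V$. Elements of $\Phi(V_1)$ and $\Phi(V_2)$ are \textbf{equivalent} if some isomorphism from $V_1$ to $V_2$ carries one to the other.
\end{defi}

\begin{prop}\label{types}
Let $\si$ be a $G$-torsor over a finitely generated field $F$, which descends to a torsor $\si_1$ over a subfield $F_1$. Let $u$ be a flag of $F$.
\begin{enumerate}[(1)]
\item If $s_u(\si)$ is full, then $F$ is finite over $F_1$ and $n(u)$ is prime to $p$.
\item If $F$ is finite over $F_1$ and $n(u)$ is prime to $p$, then $s_u(\si)$ is equivalent to $s_{u|F_1}(\si_1)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $u_1=u|F_1$. The type $s_u(\si)$ is the image of $s_{u_1}(\si_1)$ under the map induced by
$$\Gamma_{u_1}/p\Gamma_{u_1}\to\Gamma_u/p\Gamma_u.$$
If $s_u(\si)$ is full, this linear map is surjective, so $\Gamma_{u_1}$ has finite index prime to $p$ in $\Gamma_u$. Elements with independent values are algebraically independent, hence $F_1$ has the same transcendence degree as $F$. This gives {\it(1)}. Under the hypothesis of {\it(2)} the linear map is bijective.
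\end{proof}

\section{Fields of definition of torsors over a product of elliptic curves}\label{fields}

Let $d\geqslant2$, let $E_1,\ldots,E_d$ be elliptic curves over $k$, and put
$$Y=E_1\times\cdots\times E_d,\qquad L=k(Y).$$
On each $E_i$ we mark three distinct points $P_{i,0}$, $P_{i,1}$, $P_{i,2}$. A \textbf{corner} is a point of $Y$ all of whose coordinates are marked. Let $U_i$ be the group of nonzero functions on $E_i$ whose order at every unmarked point is divisible by $p$. Since $\op{Pic}^0(E_i)$ is divisible, it contains functions $f_i$ and $g_i$ such that
$$\op{div}(f_i)\equiv P_{i,1}-P_{i,0},\qquad\op{div}(g_i)\equiv P_{i,2}-P_{i,0}\pmod p.$$
Modulo $p$, the orders of the pair $(f_i,g_i)$ at the three marked points are
$$(-1,-1),\qquad(1,0),\qquad(0,1).\qquad\qquad(*)$$

\subsection{The index of a field of definition}

Let $y=(y_1,\ldots,y_d)$ be a closed point of $Y$, and let $x_i$ be a local parameter of $E_i$ at $y_i$. Taking the order along $x_1=0$, then along $x_2=0$, and so on, defines the \textbf{standard flag} $u_y$. The values $u_y(x_i)$ form a basis of its value group, which identifies $\Gamma_{u_y}/p\Gamma_{u_y}$ with $\F_p^d$. We write $\epsilon_1,\ldots,\epsilon_d$ for the corresponding basis. For a $G$-torsor $\si$ over $L$ we put
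$$\varphi_y=s_{u_y}(\si)\in\Phi(\F_p^d).$$

We call $\si$ \textbf{monomial} if its Brauer classes (Case A) are sums of symbols $(a)\cup(b)$, or its class $w(\si)$ (Case B) is a polynomial in forms $\langle a\rangle$, where all the entries belong to $U_1\cup\cdots\cup U_d$. Suppose that this is so, and let $u$ be any flag of $L$. Its centre on $Y$ is a closed point $y$, and $u(a)=\ord_{y_i}(a)\,u(x_i)$ for every nonzero function $a$ on $E_i$. Hence $s_u(\si)$ is the image of $\varphi_y$ under the linear map sending $\epsilon_i$ to $u(x_i)$. If the coordinate $y_i$ is unmarked, then $\varphi_y$ comes from the span of the $\epsilon_j$ with $j\neq i$. We obtain the following.

\begin{quote}
$(**)$ If $s_u(\si)$ is full, then the centre of $u$ is a corner $c$, the values $u(x_1),\ldots,u(x_d)$ are linearly independent over $\Z$, and $s_u(\si)$ is equivalent to $\varphi_c$.
\end{quote}

\begin{defi}
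The torsor $\si$ is \textbf{separating} if it is monomial and the $3^d$ types $\varphi_c$, where $c$ runs over the corners, are full and pairwise inequivalent.
\end{defi}

\begin{prop}\label{index}
Let $\si$ be a separating torsor over $L$ and $L_1$ a field of definition of $\si$. Then $[L:L_1]$ is finite and prime to $p$.
\end{prop}
\begin{proof}
By Proposition \ref{types}, the extension is finite, and $n(u_c)$ is prime to $p$ for every corner $c$. We first record how the corners are recognized from $L_1$. Let $u$ be a flag with the same restriction to $L_1$ as $u_c$, and suppose that $n(u)$ is prime to $p$. By Proposition \ref{types}, the type $s_u(\si)$ is equivalent to $\varphi_c$. It is thus full, and by $(**)$ it is equivalent to $\varphi_{c'}$, where the corner $c'$ is the centre of $u$. As $\si$ is separating, we have $c'=c$. So \emph{the flag $u$ has centre $c$ and full type.}

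\medskip

Now fix a corner $c$. For a subset $I$ of $\{1,\ldots,d\}$, let $Z_I$ be the subvariety of $Y$ defined by $y_i=c_i$ for $i\in I$, and write $Z_j$ for $Z_{\{1,\ldots,j\}}$. Let $v_j$ be the $j$-flag refined by $u_c$. Its centre is $Z_j$ and its residue field is $k(Z_j)$. We have $n(v_0)=[L:L_1]$, and $n(v_d)=n(u_c)$ is prime to $p$. It is therefore enough to prove that
$$n(v_j)\equiv n(v_{j+1})\pmod p\qquad\text{for }0\leqslant j<d.$$
By Proposition \ref{sheets}, the integer $n(v_j)$ is the sum of the $n(v')$, where $v'$ runs over the $(j+1)$-flags refining $v_j$ with $v'|L_1=v_{j+1}|L_1$. We take such a $v'$ with $n(v')$ prime to $p$, and we prove that $v'=v_{j+1}$.

\medskip

The valuation $v'$ is composed of $v_j$ and a divisorial valuation $\nu$ of $k(Z_j)$. Its centre $Z$ on $Y$ is the centre of $\nu$ on $Z_j$, so it is strictly contained in $Z_j$. Let $c'$ be a corner lying on $Z_{j+1}$. The flag $u_{c'}$ refines $v_{j+1}$, so $u_{c'}|L_1$ refines $v'|L_1$. Since $n(v')$ is prime to $p$, Proposition \ref{sheets} gives a flag $u$ which refines $v'$, has the same restriction as $u_{c'}$, and has $n(u)$ prime to $p$. By the first paragraph, $u$ has centre $c'$ and full type. In particular $Z$ contains $c'$.

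\medskip

Taking $c'=c$ and applying $(**)$ and Lemma \ref{centre} below, we see that $Z=Z_I$ for some set $I$. This set strictly contains $\{1,\ldots,j\}$. It contains no index larger than $j+1$, because $Z$ contains all the corners of $Z_{j+1}$. Hence $Z=Z_{j+1}$. This is a prime divisor on the smooth variety $Z_j$, so $\nu$ is the order of vanishing along it, and $v'=v_{j+1}$.
\end{proof}

\begin{lemme}\label{centre}
Let $u$ be a flag of $L$ with centre $c$, and let $x_i$ be a local parameter of $E_i$ at $c_i$. Suppose that the values $u(x_i)$ are linearly independent over $\Z$. If $u$ refines $v$, then the centre of $v$ is $Z_I$, where $I$ is the set of indices $i$ with $v(x_i)>0$.
\end{lemme}
\begin{proof}
The centre $Z$ of $v$ is irreducible, contains $c$, and the functions $x_i$ with $i\in I$ vanish on it. Hence $Z$ is contained in $Z_I$. The other functions $x_i$ are units for $v$, and their residues lie in the subfield $k(Z)$ of $\kappa(v)$. These residues have independent values for the valuation induced by $u$ on $\kappa(v)$, so they are algebraically independent. Thus $\dim Z\geqslant d-|I|=\dim Z_I$.
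\end{proof}

\subsection{An unramified class}

Let $r$ be $2$ or $3$, with $r\leqslant d$. For $i\leqslant r$, let $h_i$ be a function on $E_i$ which is not a $p$-th power but whose divisor is divisible by $p$. Such functions correspond to the points of order $p$ of $E_i$, and they belong to $U_i$. We put
$$\gamma=(h_1)\cup\cdots\cup(h_r)\in H^r(L,\Z/p),\qquad M=k(E_1)(t_2,\ldots,t_d),$$
where the $t_i$ are indeterminates.

\begin{prop}\label{noembed}
Suppose that $\gamma$ is not zero. Let $L_1$ be a subfield of $L$, of finite index prime to $p$, such that $\gamma$ is the restriction of a class $\gamma_1$ in $H^r(L_1,\Z/p)$. Then there is no $k$-embedding of $L_1$ into $M$.
\end{prop}
\begin{proof}
We call a class unramified if its residue at every divisorial valuation vanishes. Restriction and corestriction along finite extensions preserve this property, by the formulas for residues in \cite[\S1]{Ro}. Unramified cohomology does not change under purely transcendental extensions \cite{CTO89}, and $k(E_1)$ has cohomological dimension $1$. Hence $H^r(M,\Z/p^m)$ contains no nonzero unramified class, for any $m$.

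\medskip

Suppose that $L_1$ embeds into $M$. The extension is finite, and we let $p^a$ be the largest power of $p$ dividing its degree. Put $m=a+1$. Write $\op{div}(h_i)=pD_i$, and choose a divisor $D_i'$ such that $p^{m-1}D_i'$ is linearly equivalent to $D_i$. Then $p^mD_i'$ is the divisor of a function $\tilde h_i$ which is congruent to $h_i$ modulo $p$-th powers. The value of $\tilde h_i$ at every valuation of $L$ is divisible by $p^m$. The class
$$\tilde\gamma=(\tilde h_1)\cup\cdots\cup(\tilde h_r)\in H^r(L,\Z/p^m)$$
is therefore unramified, and it reduces to $\gamma$ modulo $p$. Its corestriction to $L_1$ is unramified, so it dies in $M$. It follows that $p^a\op{cor}(\tilde\gamma)=0$.

\medskip

Let $\iota_m$ be the map on cohomology induced by the inclusion of $\Z/p^m$ in $\mathbb{Q}_p/\Z_p$ which sends $1$ to $p^{-m}$. We have $\iota_1(\gamma)=p^{m-1}\iota_m(\tilde\gamma)$, and so
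$$[L:L_1]\,\iota_1(\gamma_1)=\iota_1(\op{cor}\gamma)=\iota_m(p^a\op{cor}\tilde\gamma)=0.$$
As $[L:L_1]$ is prime to $p$, we get $\iota_1(\gamma_1)=0$, hence $\iota_1(\gamma)=0$. But the group $H^{r-1}(L,\mathbb{Q}_p/\Z_p)$ is divisible, by Kummer theory if $r=2$ and by the Merkurjev--Suslin theorem if $r=3$. So $\iota_1$ is injective in degree $r$, and $\gamma=0$, a contradiction.
\end{proof}

The second part of the next lemma follows the method of Gabber \cite{Ga}. Recall that there are at least two isogeny classes of elliptic curves over any algebraically closed field.

\begin{lemme}\label{nonzero}
\begin{enumerate}[(1)]
\item If $r=2$ and the curves $E_1$ and $E_2$ are not isogenous, then $\gamma$ is not zero.
\item If $r=3$, $p=2$ and $k$ is not algebraic over a finite field, then the curves $E_i$ and the functions $h_i$ can be chosen so that $\gamma$ is not zero.
\end{enumerate}
\end{lemme}
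\begin{proof}
Specializing at a point of the remaining factors, we may assume that $d=r$.

\medskip

In {\it(1)}, the class $(h_i)$ comes from a nonzero class $\chi_i$ in $H^1_{\text{\'et}}(E_i,\Z/p)$. Since the curves are not isogenous, $\op{Pic}(Y)$ is generated by $\op{Pic}(E_1)$ and $\op{Pic}(E_2)$. By the K\"unneth formula, $\chi_1\cup\chi_2$ is not in the image of $\op{Pic}(Y)$. Its image in $\op{Br}(Y)$ is thus nonzero, and $\op{Br}(Y)$ injects into $\op{Br}(L)$.

\medskip

In {\it(2)}, the field $k$ has a nontrivial valuation whose residue field $k_0$ has characteristic different from $2$. We take for $E_i$ the curve
$$y_i^2=z_i(z_i-1)(z_i-\lambda_i)$$
and we put $h_i=z_i$. Here $\lambda_1$ and $\lambda_2$ are units whose residues define non-isogenous elliptic curves $\bar E_1$ and $\bar E_2$ over $k_0$, and $\lambda_3$ is a nonzero element of the maximal ideal. The Gauss valuation of $k(z_1,z_2,z_3)$ extends to $L$, with residue field $k_0(\bar E_1\times\bar E_2)(s)$, where $s^2=\bar z_3-1$. The $h_i$ are units, and the symbol formed from their residues is $(\bar z_1)\cup(\bar z_2)\cup(1+s^2)$. Its residue at $s=\sqrt{-1}$ is $(\bar z_1)\cup(\bar z_2)$, which is not zero by {\it(1)}. The cohomology of the residue field injects into that of the henselization, so $\gamma$ is not zero.
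\end{proof}

\section{The counterexamples}\label{counter}

We keep the notation of Section \ref{fields}. We first show that a separating torsor which remembers the class $\gamma$ gives a counterexample. We then construct such torsors for each of the groups in Theorem \ref{main}.

\subsection{A criterion}

Let $\pi$ be an indeterminate and put $K=L(\pi)$ and $k'=k(E_1)$. Fix a corner $c$, with local parameters $x_1,\ldots,x_d$. Let $\mathcal{O}$ be the local ring of $(E_2\times\cdots\times E_d)_{k'}$ at the point $(c_2,\ldots,c_d)$. Its field of fractions is $L$ and its completion is $k'[[x_2,\ldots,x_d]]$. The substitution $x_i=t_i\pi^p$, for $i\geqslant2$, defines a homomorphism of $k'$-algebras
$$\mathcal{O}[\pi]\to M[[\pi]].$$
It is injective, because its source and its image both have transcendence degree $d$ over $k'$. It thus embeds $K$ into $M((\pi))$, and we put
$$R=K\cap M[[\pi]].$$
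This is a discrete valuation ring containing $k'$, with uniformizer $\pi$ and residue field $M$. As $M$ has transcendence degree $d$ over $k$, its valuation $v$ is divisorial, so $R$ is essentially of finite type over $k$.

\medskip

For $a$ in $L^*$, the integer $v(a)$ is divisible by $p$. The unit $a'=a\pi^{-v(a)}$ therefore has the same class as $a$ in $K^*/(K^*)^p$. If $a$ is a function on $E_1$, the residue of $a'$ is $a$. If $a$ is a function on $E_i$ with $i\geqslant2$, the residue of $a'$ is a nonzero constant times $t_i^{\ord_{c_i}(a)}$.

\begin{prop}\label{criterion}
Suppose that $\gamma$ is not zero. Let $\si$ be a separating $G$-torsor over $L$ satisfying one of the following conditions:
\begin{enumerate}[(1)]
\item We are in Case A, the torsor $\si$ is a tuple of symbol algebras $(a,b)_p$, and one of them has class $\gamma$.
\item We are in Case B, the quadratic form of $\si$ is isotropic, and $e_r(w(\si))=\gamma$, where $r=2$ for $\SO_n$ and $r=3$ for $\Spin_n$.
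\end{enumerate}
Then $\si_K$ extends to a $G$-torsor $\tau$ over $R$, and
$$\ed(\tau_K)=\ed(\tau_M)=d,\qquad\ed(\tau)=d+1.$$
\end{prop}
\begin{proof}
We begin with the construction of $\tau$. In Case A we replace each algebra $(a,b)_p$ by the Azumaya algebra $(a',b')_p$. In Case B we diagonalize the form of $\si$ as $\langle a_1,\ldots,a_n\rangle$ and we take the form $\langle a_1',\ldots,a_n'\rangle$ over $R$. Its determinant is a unit and a square in $K$, hence a square in $R$. It thus comes from an $\SO_n$-torsor over $R$. This settles the case of $\SO_n$, whose torsors over a field are determined by their forms.

\medskip

If $G=\Spin_n$, the obstruction to lifting this torsor to $G$ lies in $H^2(R,\mu_2)$. This group injects into $H^2(K,\mu_2)$, so a lift $\tau$ exists. The lifts over $K$ form an orbit under $K^*/(K^*)^2$, in which the spinor norms act trivially. Every element is a spinor norm, since the form is isotropic. Hence $\tau_K$ is isomorphic to $\si_K$.

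\medskip

Choose a flag $u$ of $M$ for which $u(x_1),u(t_2),\ldots,u(t_d)$ is a basis of the value group and which has centre $c_1$ on $E_1$. The Brauer classes, or the Witt class, of $\tau_M$ are obtained from those of $\si$ by replacing each entry $a$ by the residue of $a'$. By the description of these residues, $s_u(\tau_M)$ is equivalent to $\varphi_c$, so it is full. By Proposition \ref{types}, every field of definition of $\tau_M$ has transcendence degree $d$. The same is true of $\si$. In particular $\ed(\tau_M)=d$.

\medskip

Now let $R_0$ be a finitely generated subalgebra of $K$, of dimension at most $d$, such that $\tau_K$ descends to a torsor $\tau_0$ over $R_0$. There is a nonzero polynomial $\delta$ in $L[\pi]$ such that $L[\pi,1/\delta]$ contains $R_0$, and such that $\tau_0$ and $\si$ become isomorphic over this ring. Evaluating $\pi$ at an element of $k$ which is not a root of $\delta$, we get a homomorphism $R_0\to L$ which pulls $\tau_0$ back to $\si$. The field of fractions of its image is a field of definition of $\si$. So $R_0$ has dimension exactly $d$, and the homomorphism is injective. As $\tau_K$ is defined over $L$, this proves that $\ed(\tau_K)=d$.

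\medskip

It also identifies the field of fractions $L_1$ of $R_0$ with a field of definition of $\si$. By Proposition \ref{index}, the degree $[L:L_1]$ is prime to $p$. The class $\gamma$ descends to $L_1$, since it is a Brauer class of $\si$ or the invariant $e_r(w(\si))$. By Proposition \ref{noembed}, the field $L_1$ does not embed into $M$.

\medskip

Suppose finally that $\ed(\tau)\leqslant d$. We can then choose $R_0$ inside $R$, in such a way that $\tau$ itself descends to $R_0$. The field of fractions of the image of $R_0$ in the residue field $M$ is a field of definition of $\tau_M$, so it has transcendence degree $d$. Hence $R_0\to M$ is injective and $L_1$ embeds into $M$, which is a contradiction. Thus $\ed(\tau)\geqslant d+1$. Equality holds because $K$ has transcendence degree $d+1$.
\end{proof}

The completion of $R$ is $M[[\pi]]$. As $G$ is smooth, the torsor $\tau$ over this ring is pulled back from $M$, and it has essential dimension $d$, as announced in the introduction.

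\subsection{Products of projective linear groups}\label{pgl}

\begin{proof}[Proof of Theorem \ref{main}, case (1)]
Take $r=2$, and choose $E_1$ and $E_2$ non-isogenous, so that $\gamma$ is not zero. Let $\si$ be the tuple formed by the algebra $(h_1,h_2)_p$ and the $4(d-1)$ algebras
$$(a,b)_p,\qquad a\in\{f_i,g_i\},\quad b\in\{f_{i+1},g_{i+1}\},\quad 1\leqslant i<d.$$
It is monomial. For a corner $c$, the entry of $\varphi_c$ attached to $(h_1,h_2)_p$ is zero, and the entry attached to $(a,b)_p$ is
$$\ord_{c_i}(a)\ord_{c_{i+1}}(b)\;\epsilon_i\wedge\epsilon_{i+1}.$$
By $(*)$, for each $i$ one of these entries is a nonzero multiple of $\epsilon_i\wedge\epsilon_{i+1}$. A subspace $V'$ with $\varphi_c\in\Phi(V')$ then contains $\epsilon_i$ and $\epsilon_{i+1}$. So $\varphi_c$ is full.

\medskip

Equivalent types have their nonzero entries in the same positions. These positions determine, for every $i$, which of $f_i$ and $g_i$ have order prime to $p$ at $c_i$. By $(*)$, this determines $c_i$. Hence $\si$ is separating, and Proposition \ref{criterion} applies.
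\end{proof}

\subsection{Orthogonal and spinor groups}

\begin{proof}[Proof of Theorem \ref{main}, cases (2) and (3)]
Take $p=2$, with $r=2$ for $\SO_n$ and $r=3$ for $\Spin_n$. Choose the curves as in Lemma \ref{nonzero}, so that $\gamma$ is not zero. Lemma \ref{count} below provides a class $w_0$ in $I^4(L)$, which is a polynomial in the forms $\langle f_i\rangle$ and $\langle g_i\rangle$, and whose types at the corners are full and pairwise inequivalent. Put
$$w=w_0+\prod_{i=1}^r\langle1,h_i\rangle.$$
Then $w$ lies in $I^r(L)$ and $e_r(w)=\gamma$. The $h_i$ have even order everywhere, so $w$ has the same types as $w_0$.

\medskip

By the Tsen--Lang theorem, $w$ is represented by a form of even dimension at most $2^d$. Adding hyperbolic planes, and the form $\langle1\rangle$ if $n$ is odd, we obtain a form of dimension $n$. It is isotropic because $n\geqslant2^d+2$. Its determinant is trivial, and so is its Clifford invariant if $r=3$. It therefore comes from a $G$-torsor $\si$ over $L$ with $w(\si)=w$. This torsor is separating, and Proposition \ref{criterion} applies.
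\end{proof}

\begin{lemme}\label{count}
Suppose that $p=2$ and $d\geqslant8$. There is a sum $w_0$ of Pfister forms
$$\prod_{i\in I}\langle1,a_i\rangle,\qquad I\subset\{1,\ldots,d\},\quad|I|\geqslant4,\quad a_i\in\{f_i,g_i\},$$
whose types at the $3^d$ corners are full and pairwise inequivalent.
\end{lemme}
\begin{proof}
We include each of these Pfister forms in $w_0$ with probability $1/2$, independently. In the group algebra of $V=\F_2^d$, put $\xi_i=1+[\epsilon_i]$ and $\xi_I=\prod_{i\in I}\xi_i$. The $\xi_I$ form a basis. At a corner $c$, the form $\langle1,a_i\rangle$ has type $\ord_{c_i}(a_i)\,\xi_i$. The type of $w_0$ is thus
$$\varphi_c=\sum_{|I|\geqslant4}b_{c,I}\,\xi_I,$$
where $b_{c,I}$ is a linear form in the random coefficients of the Pfister forms indexed by $I$. This linear form is the tensor product, over $i\in I$, of the vectors of $(*)$ attached to the points $c_i$. It is not zero. If $c_i\neq c_i'$ for some $i$ in $I$, then the linear forms $b_{c,I}$ and $b_{c',I}$ are linearly independent. Different sets $I$ involve independent random coefficients.

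\medskip

The number of sets $I$ with $|I|\geqslant4$ which contain a given index is
$$m=2^{d-1}-1-\frac{d(d-1)}2.$$
We have $m=99$ for $d=8$, and $m\geqslant d^2+4d+2$ for all $d\geqslant8$.

\medskip

Let $c$ and $c'$ be corners with $c_i\neq c_i'$. Once $\varphi_c$ is given, the $m$ coefficients $b_{c',I}$ with $i\in I$ are still independent and uniformly distributed. At most $2^{d^2}$ elements of $\F_2[V]$ are equivalent to $\varphi_c$, so $\varphi_{c'}$ is one of them with probability at most $2^{d^2-m}$. There are fewer than $2^{4d}$ pairs of corners. The probability that two of the types are equivalent is therefore at most $1/4$.

\medskip

Let $V'$ be a hyperplane of $V$, and choose $i$ such that $\epsilon_i$ is not in $V'$. The projection from $\F_2[V]$ to $\F_2[V/\F_2\epsilon_i]$ kills $\xi_i$ and is injective on $\F_2[V']$. An element of $\F_2[V']$ is thus determined by its coefficients on the $\xi_I$ with $i\notin I$. So $\varphi_c$ lies in $\F_2[V']$ with probability at most $2^{-m}$. The probability that one of the types is not full is then at most $3^d2^{d-m}$, which is less than $1/4$. Some choice of $w_0$ avoids both events.
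\end{proof}

\subsection{Tori}

\begin{proof}[Proof of Theorem \ref{torus}]
Write $k'=k(E_1)$, choose $p$ different from the characteristic, and choose $E_2$ not isogenous to $E_1$. Let $\tau$ be the torsor of Section \ref{pgl} for $d=2$. It consists of five Azumaya algebras $(a,b')_p$ over $R$, where $a$ is one of the elements $f_1$, $g_1$, $h_1$ of $k'$. For such an element $a$, put $k_a=k'(\sqrt[p]{a})$ and consider the maximal torus
$$T_a=R_{k_a|k'}(\mathbb{G}_m)/\mathbb{G}_m$$
of $\PGL_p$ over $k'$. For a local $k'$-algebra $S$, the group $H^1(S,T_a)$ is the kernel of $\op{Br}(S)\to\op{Br}(S\otimes_{k'}k_a)$, and a $T_a$-torsor induces the Azumaya algebra of degree $p$ in the corresponding class.

\medskip

Let $T$ be the product of the five tori. Then $\tau$ is induced by a $T$-torsor $\rho$ over $R$. The generic fibre $\rho_K$ is defined over $L$, because the classes $(a,b)_p$ are defined over $L$ and split by $k_a$. Hence $\ed_{k'}(\rho_K)\leqslant1$. Also $\ed_{k'}(\rho)\leqslant2$, as $K$ has transcendence degree $2$ over $k'$. On the other hand, $k'$ has transcendence degree $1$ over $k$, so that
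$$\ed_{k'}(\rho_K)\geqslant\ed_k(\tau_K)-1=1,\qquad\ed_{k'}(\rho)\geqslant\ed_k(\tau)-1=2.\qedhere$$
\end{proof}

\section{An upper bound for Azumaya algebras}\label{upper}

The examples of Section \ref{pgl} are as bad as a discrete valuation ring allows.

\begin{prop}
Let $G=\PGL_{n_1}\times\cdots\times\PGL_{n_s}$, where the $n_i$ are invertible in $k$. Let $R$ be a discrete valuation ring containing $k$, with field of fractions $K$. Then every $G$-torsor $\tau$ over $R$ satisfies
$$\ed(\tau)\leqslant\ed(\tau_K)+1.$$
\end{prop}
\begin{proof}
The torsor $\tau$ is a tuple of Azumaya algebras $A_i$ over $R$. Their generic fibres descend to central simple algebras $B_i$ over a subfield $K_0$ of transcendence degree $\ed(\tau_K)$. Azumaya algebras over $R$ are maximal orders, and the maximal orders of a central simple $K$-algebra are conjugate \cite{AG}. So $A_i$ is determined by its generic fibre. If $K_0$ is contained in $R$, it follows that $\tau$ descends to $K_0$.

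\medskip

Otherwise $R\cap K_0$ is a discrete valuation ring. Let $\kappa_0$ be its residue field, $\kappa$ the residue field of $R$, and $e$ the ramification index. Let $\chi_i\in H^1(\kappa_0,\Z/n_i)$ be the residue of $B_i$. Since $B_i$ becomes unramified over $K$, the character $e\chi_i$ dies over $\kappa$. The field $\kappa$ thus contains a finite separable extension $\kappa_0(\theta)$ which splits all the $e\chi_i$.

\medskip

Lift the minimal polynomial of $\theta$ to a monic polynomial $P$ over $R\cap K_0$, and lift $\theta$ to an element $z$ of $R$. As $P'(z)$ is a unit, we may add a uniformizer to $z$, if necessary, so that $P(z)$ is a uniformizer of $R$. Put $K_1=K_0(z)$ and $R_1=R\cap K_1$. The discrete valuation ring $R_1$ has ramification index $e$ over $R\cap K_0$, and its residue field contains $\theta$. The class of $B_i\otimes K_1$ is therefore unramified, so it comes from an Azumaya algebra $C_i$ over $R_1$.

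\medskip

Write $B_i\otimes K_1$ as the endomorphism algebra of a module over $C_i\otimes K_1$, and choose a $C_i$-lattice in this module. The endomorphism ring of the lattice is an Azumaya algebra over $R_1$ with generic fibre $B_i\otimes K_1$, and it becomes isomorphic to $A_i$ over $R$. Hence $\tau$ descends to $R_1$, and then to a finitely generated subalgebra of $R_1$. The dimension of this subalgebra is at most $\ed(\tau_K)+1$.
\end{proof}

\end{document}
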